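\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, xcolor, a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Acyc}{\mathsf{Acyc}}
\newcommand{\Nest}{\mathsf{Nest}}
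\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\size}{size}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
\newcommand{\para}[1]{\medskip\noindent\textsc{#1.}}

\title{Acyclonestohedra and volumes of zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acyclonestohedra, introduced by C.~Mantovani, A.~Padrol and V.~Pilaud, realize the nested complexes over the face lattice of an arbitrary polytope. They were obtained by cutting a nestohedron whose Minkowski coefficients are powers of a large constant.

We give a construction with no large constant. Using volumes of zonotopes, we attach a polytope to each face, and we prove that every positive Minkowski combination of the polytopes attached to the blocks of a building set is an acyclonestohedron. For a simplex, this is A.~Postnikov's construction of nestohedra. In fixed dimension, the right-hand sides of the facet inequalities become polynomial instead of exponential. The same volumes also yield smaller sections of nestohedra.

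For poset associahedra, the right-hand side attached to a pipe can be taken to be its number of pairs of elements times its number of spanning trees. This extends J.-L.~Loday's associahedron.

Finally, we show that the exponent of the volume is optimal. There are posets with $n$ elements and $t = n^{\Theta(n)}$ spanning trees for which every acyclonestohedron with integer right-hand sides has one of absolute value at least~$t^{1-o(1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\para{Nestohedra and acyclonestohedra}
Building sets and nested complexes make sense over any finite lattice~\cite{FK}. Over the boolean lattice on a set~$S$, the nested complex of a building set~$\cB$ is dual to the \defn{nestohedron} $\sum_{B \in \cB} \lambda_B \triangle_B$, a Minkowski sum of faces of the standard simplex~\cite{Pos, FS}. Here the coefficients~$\lambda_B$ are arbitrary positive numbers.

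C.~Mantovani, A.~Padrol and V.~Pilaud~\cite{MPP} treated the face lattice of any acyclic vector configuration~$\bA = (\ba_s)_{s \in S}$, and hence of any polytope. Their main theorem~\cite[Thm.~8.3]{MPP} is the following. Let~$\cB$ be a building set on~$S$ containing the circuits of~$\bA$, and let~$\theta$ be the largest ratio between the absolute values of two coefficients of a circuit. Then the section of the nestohedron
\[
\sum_{B \in \cB,\; |B| \ge 2} \big( \theta\,|\cB| \big)^{|B|} \, \triangle_B
\]
by the evaluation space of~$\bA$ is dual to the nested complex of the set~$\cF$ of blocks of~$\cB$ that are faces of~$\bA$. This section is the \defn{acyclonestohedron}. It is cut out by inequalities $y(\sum_{s \in B} \ba_s) \ge z(B)$ for~$B \in \cF$, and we call the numbers~$z(B)$ its \defn{heights}.

Compared with the boolean case, the coefficients are no longer free, and they are very large. They are exponential in~$|S|$ even for polygons, and can reach~$2^{\Omega(|S|^2)}$. In this paper, we restore the freedom in the coefficients, and we determine how large the heights have to be. All our polytopes have the normal fan of the original acyclonestohedron.

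\para{Minkowski sums}
Let~$V(X)$ be the suitably normalized volume of the zonotope generated by~$X \subseteq S$. For faces~$F \subseteq B$, let~$B_F$ be the union of~$F$ with the circuits in~$B$ that meet~$F$. Our main result (Theorem~\ref{thm:Minkowski}) is that the heights
\[
z(B) = \sum_{F \in \cF,\; F \subseteq B} \lambda_F \, V(B_F)
\]
define an acyclonestohedron for \emph{all} positive coefficients~$\lambda_F$. This polytope is a Minkowski sum~$\sum_F \lambda_F \triangle_F$, whose summands do not depend on the building set and are the usual simplices when~$\bA$ is independent. For an integer configuration, we obtain integer heights at most~$|\cF| \, V(S)$. In fixed rank, this is polynomial in~$|S|$ and in the entries of~$\bA$.

The closest earlier result is due to S.~Backman and F.~Castillo~\cite{BC}. They obtain such Minkowski decompositions for the truncations of a \emph{simple} polytope, by truncating one face at a time. The depth of their truncations is a sufficiently small number in general, and is explicit for smooth polytopes with unit edges. Our summands are different and explicit, and they require no simplicity. This matters for posets, as order polytopes are usually not simple.

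\para{Sections of nestohedra}
We also improve the theorem of~\cite{MPP} in its original form. The heights $(2^{|B|}-1) \, V(B)$ define a polytope with the normal fan of the nestohedron of~$\cB$, whose section by the evaluation space is an acyclonestohedron (Theorem~\ref{thm:section}). These heights are at most~$4^{|S|} \theta^{|S|/2}$, to be compared with~$(\theta |\cB|)^{|S|}$.

\para{Poset associahedra}
Directed graphs give the poset associahedra of P.~Galashin~\cite{Gal}. Consider a connected poset with $n$ elements and a set~$E$ of cover relations. The largest height is~$n^{2n}$ in the realization of A.~Sack~\cite{Sack}, and at least~$4^{|E|}$ in the refinement of C.~Mantovani reported in~\cite[Sect.~10]{MPP}. It is~$3^{|E|-1}$ in the lower facet of the multiplihedra of S.~Forcey, R.~Glew and C.~Tapo~\cite{FGT}. We prove (Theorem~\ref{thm:poset}) that one can give to each pipe~$\tau$ the height
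\[
\binom{|\tau|}{2} \, t(\tau),
\]
where~$t(\tau)$ is the number of spanning trees of the Hasse diagram of~$\tau$. This number is at most $\min(2^{|E|}, n^{n-2})$, and is polynomial in~$n$ when~$|E| - n$ is bounded.

\para{Lower bounds}
One would like polynomial heights for all posets. We show that they do not exist, and that the number of spanning trees is the right measure. For a family of posets with~$t = n^{\Theta(n)}$ spanning trees, all integer heights reach~$t^{1-o(1)}$ (Theorem~\ref{thm:lower}). Hence the exponent of~$V$ in our bounds cannot be decreased. This statement concerns the normal fan of the acyclonestohedron. We do not know whether other facet normals allow for polynomial heights.

\para{Organization}
Part~\ref{part:tools} describes acyclic nested complexes by flags of faces (Section~\ref{sec:nested}) and proves the volume inequality behind all our constructions (Section~\ref{sec:volumes}). Part~\ref{part:realizations} contains the realizations as Minkowski sums (Section~\ref{sec:Minkowski}) and as sections (Section~\ref{sec:sections}). Part~\ref{part:posets} deals with posets, for which we give the spanning tree formula (Section~\ref{sec:trees}) and the matching lower bound (Section~\ref{sec:lower}).

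\part{Acyclic nested complexes and volumes}
\label{part:tools}

This part reduces the construction of acyclonestohedra to inequalities along flags of faces (Section~\ref{sec:nested}), and provides a tool to prove such inequalities (Section~\ref{sec:volumes}).

\section{Acyclic nested complexes}
\label{sec:nested}

We recall the setting of~\cite{MPP} for vector configurations (Section~\ref{subsec:blocks}), and then give a criterion for heights to define an acyclonestohedron (Section~\ref{subsec:heights}). The material of this section is essentially standard, and we include proofs for completeness.

\subsection{Faces, blocks and flags}
\label{subsec:blocks}

We fix a finite real vector configuration~$\bA = (\ba_s)_{s \in S}$ of rank~$r \ge 1$, which is \defn{acyclic}: some linear form is positive on all~$\ba_s$. For~$X \subseteq S$, we write $\ba_X = \sum_{s \in X} \ba_s$, we denote by~$\R X$ the span of the vectors of~$X$, and by~$\rk X$ its dimension. A \defn{circuit} is a minimal dependent subset of~$S$.

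A \defn{face} is a set~$\{s \in S \mid f(\ba_s) = 0\}$, where~$f$ is a linear form that is non-negative on~$\bA$. The faces correspond to those of the cone generated by~$\bA$. They form a lattice graded by the rank, and a face~$X$ contains all~$s$ with~$\ba_s \in \R X$. A \defn{facet} of a face~$X$ is a face~$G \subset X$ of rank~$\rk X - 1$. A \defn{flag} of~$X$ is a chain of faces~$\varnothing = X_0 \subset \dots \subset X_k = X$ with~$\rk X_i = i$.

A \defn{separator} of a face~$X$ is a subset~$X' \subseteq X$ such that no circuit in~$X$ meets both~$X'$ and~$X \ssm X'$. Equivalently, $\R X = \R X' \oplus \R(X \ssm X')$. Then~$X'$ and~$X \ssm X'$ are faces, and the faces in~$X$ are the unions of a face in~$X'$ with a face in~$X \ssm X'$. In particular, intersecting a flag of~$X$ with~$X'$ and deleting repetitions gives a flag of~$X'$.

\begin{definition}[{\cite[Sect.~5]{MPP}}]
An \defn{oriented building set} is a family~$\cB$ of non-empty subsets of~$S$, called \defn{blocks}, which contains the singletons, the circuits, and the union of any two intersecting blocks. For~$X \subseteq S$, we denote by~$\kappa(X)$ the partition of~$X$ into its maximal blocks.

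A \defn{nested set} is a family~$\kappa(S) \subseteq \cN \subseteq \cB$ whose members are pairwise comparable or disjoint, and such that no union of two or more pairwise disjoint members is a block. It is \defn{acyclic} if the union of each of its subfamilies is a face. The sets~$\cN \ssm \kappa(S)$, for~$\cN$ acyclic, form the \defn{acyclic nested complex}.
\end{definition}

From now on, $\cB$ is an oriented building set and~$\cF$ is the set of its blocks that are faces. By~\cite[Thms.~6.1~\&~6.3]{MPP}, every building set of the face lattice of~$\bA$ arises as such an~$\cF$, and its nested complex is the acyclic nested complex of~$\cB$. Since circuits are blocks, the members of~$\kappa(X)$ are separators of~$X$ for any face~$X$, and thus belong to~$\cF$.

\begin{example}
\label{exm:independent}
If~$\bA$ is independent, all subsets are faces and there is no circuit. We get all boolean building sets and their nested complexes.
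\end{example}

\begin{example}
\label{exm:digraph}
Let~$D$ be a connected acyclic directed graph, possibly with multiple arcs. Let~$S$ be its set of arcs, with~$\ba_{u \to v} = \be_v - \be_u$, and let~$\cB$ consist of the connected sets of arcs. A \defn{pipe} is a non-empty set~$\tau$ of vertices which induces a connected subgraph and contains all directed paths between its vertices. We denote by~$E(\tau)$ its set of arcs. The faces are the sets~$E(\tau_1) \cup \dots \cup E(\tau_j)$, where~$\tau_1, \dots, \tau_j$ are disjoint pipes whose contraction in~$D$ is acyclic. Thus~$\cF = \{E(\tau) \mid |\tau| \ge 2\}$. If~$D$ is the Hasse diagram of a poset, the acyclic nested complex is dual to its poset associahedron~\cite[Prop.~10.3]{MPP}.
\end{example}

For a flag~$\Phi = (X_0, \dots, X_r)$ of~$S$, we set~$\cN(\Phi) = \kappa(X_1) \cup \dots \cup \kappa(X_r)$.

\begin{lemma}
\label{lem:flags}
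\begin{enumerate}[(i)]
\item For~$1 \le i \le r$, exactly one block~$K_i \in \kappa(X_i)$ is not contained in~$X_{i-1}$. The face $K_i \cap X_{i-1}$ is a facet of~$K_i$, and~$\cN(\Phi) = \{K_1, \dots, K_r\}$. Any block contained in~$X_i$ but not in~$X_{i-1}$ is contained in~$K_i$.
\item The acyclic nested sets are the families~$\cN$ with~$\kappa(S) \subseteq \cN \subseteq \cN(\Phi)$ for some flag~$\Phi$ of~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the blocks~$K \in \kappa(X_i)$ are separators of~$X_i$, the numbers~$\rk K - \rk(K \cap X_{i-1})$ add up to~$1$. The blocks for which this number vanishes belong to~$\kappa(X_{i-1})$. This gives~(i).

For~$i < j$, the block~$K_i \subseteq X_j$ is either contained in~$K_j$ or disjoint from it. Consider a subfamily of~$\cN(\Phi)$, with largest index~$j$. If it consists of two or more disjoint blocks, its union is not a block, by maximality of~$K_j$. In any case, its members disjoint from~$K_j$ have a face as their union, by induction on~$j$. This face lies in~$X_j \ssm K_j$, so its union with the separator~$K_j$ is a face. Hence the families in~(ii) are acyclic nested sets.

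Conversely, list the members~$B_1, \dots, B_k$ of an acyclic nested set by increasing size. The sets $Y_j = B_1 \cup \dots \cup B_j$ form a chain of faces. If a block in~$Y_j$ strictly contained~$B_j$, it would meet at least two maximal members of~$\{B_1, \dots, B_j\}$, and the union of those that it meets would be a block. Hence~$B_j \in \kappa(Y_j)$, and any flag containing all~$Y_j$ is suitable.
\end{proof}

\subsection{Heights}
\label{subsec:heights}

We now describe the polytopes that we are looking for. They live in the dual space~$(\R S)^*$.

\begin{definition}
A \defn{height function} is a map~$z : \cF \to \R$. We extend it to all faces by $z(X) = \sum_{K \in \kappa(X)} z(K)$, and we set
\[
\Acyc(z) = \big\{ y \in (\R S)^* \;\big|\; y(\ba_B) \ge z(B) \text{ for } B \in \cF, \text{ with equality for } B \in \kappa(S) \big\}.
\]
A block~$B$ is \defn{tight} at~$y$ if~$y(\ba_B) = z(B)$. We say that~$z$ is \defn{admissible}, and that~$\Acyc(z)$ is an \defn{acyclonestohedron}, if the sets of blocks of~$\cF$ that are tight at the points of~$\Acyc(z)$ are exactly the acyclic nested sets.
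\end{definition}

The polytope of~\cite[Sect.~8.3]{MPP} is of this form. We will test admissibility on flags.

\begin{definition}
Let~$\phi$ be a real function on the faces with~$\phi(\varnothing) = 0$. For a flag $\Phi = (X_0, \dots, X_k)$ of a face~$X$, the vectors~$\ba_{X_1}, \dots, \ba_{X_k}$ form a basis of~$\R X$. We denote by~$y_\Phi^\phi$ the linear form on~$\R X$ with~$y_\Phi^\phi(\ba_{X_i}) = \phi(X_i)$ for all~$i$. We say that~$\phi$ is \defn{concave} if $y_\Phi^\phi(\ba_Y) \ge \phi(Y)$ for all flags~$\Phi$ of~$S$ and all faces~$Y$. We then denote by~$\pQ(\phi)$ the convex hull of the forms~$y_\Phi^\phi$, for all flags~$\Phi$ of~$S$.
\end{definition}

\begin{lemma}
\label{lem:admissible}
\begin{enumerate}[(i)]
\item If~$\phi$ is concave, then~$\pQ(\phi)$ is defined by the inequalities~$y(\ba_Y) \ge \phi(Y)$ for all faces~$Y$ and the equality~$y(\ba_S) = \phi(S)$. A non-negative combination~$\sum_i \lambda_i \phi_i$ of concave functions is concave, and~$\pQ(\sum_i \lambda_i \phi_i) = \sum_i \lambda_i \pQ(\phi_i)$.
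\item A height function~$z$ is admissible if and only if $y_\Phi^z(\ba_B) > z(B)$ for all flags~$\Phi$ of~$S$ and all~$B \in \cF \ssm \cN(\Phi)$. In this case, $\Acyc(z) = \pQ(z)$ is a simple polytope dual to the acyclic nested complex, and its normal fan does not depend on~$z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cones generated by~$\ba_{X_1}, \dots, \ba_{X_r}$, over all flags of~$S$, form a barycentric subdivision of the cone of~$\bA$, and~$\ba_S$ is interior to this cone. Thus any~$\bc \in \R S$ can be written as~$\sum_i \gamma_i \ba_{X_i}$ with~$\gamma_1, \dots, \gamma_{r-1} \ge 0$ for some flag~$\Phi$. On the polyhedron of the statement, $y(\bc)$ is then minimal at~$y_\Phi^\phi$. Hence this polyhedron and~$\pQ(\phi)$ have the same support function, which is linear in~$\phi$.

(ii) The vectors~$\ba_{X_i}$ are sums of the $r$ vectors~$\ba_K$ with~$K \in \cN(\Phi)$. The latter thus form a basis, and~$y_\Phi^z$ is the only form at which all blocks of~$\cN(\Phi)$ are tight. The strict inequalities are therefore necessary. Conversely, they imply that~$z$ is concave, so that~$\Acyc(z) = \pQ(z)$ by~(i). The vertices are the forms~$y_\Phi^z$, and the constraints that are tight at~$y_\Phi^z$ are linearly independent and indexed by~$\cN(\Phi)$. We conclude with Lemma~\ref{lem:flags}\,(ii).
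\end{proof}

\section{Volumes}
\label{sec:volumes}

We first normalize the volumes of the zonotopes generated by subsets of~$\bA$ (Section~\ref{subsec:zonotopes}). We then show that they control the forms~$y_\Phi^\phi$ along a flag (Section~\ref{subsec:lifting}).

\subsection{Volumes of zonotopes}
\label{subsec:zonotopes}

We need to compare volumes in different dimensions.

\begin{definition}
A \defn{volume} on~$\bA$ is a map~$\nu$ from the independent subsets of~$S$ to~$\R_{>0}$ such that
\begin{itemize}
\item each subspace~$\R X$ carries a determinant~$\det_X$, depending only on this subspace, with $\nu(I) = |\det_X(I)|$ for all~$I \subseteq S$ that form a basis of~$\R X$,
\item $\nu(\varnothing) = 1$, and~$\nu(I) \le \nu(J)$ whenever~$I \subseteq J$.
\end{itemize}
For~$X \subseteq S$, we denote by~$V(X)$ the sum of~$\nu(I)$ over all bases~$I$ of~$X$.
\end{definition}

By a formula of G.~C.~Shephard~\cite{She}, $V(X)$ is the volume of the zonotope~$\sum_{s \in X} [\boldsymbol{0}, \ba_s]$ in its span. Our results hold for any volume, and the next examples show that there always is a natural one.

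\begin{example}
\label{exm:canonical}
The \defn{canonical volume} scales each determinant so that the smallest basis of the subspace, among the subsets of~$S$, has volume~$1$. To check monotonicity, let~$I_0$ be the smallest basis of~$\R I$, and note that $\nu(I \cup \{s\}) = \nu(I) \, \nu(I_0 \cup \{s\}) \ge \nu(I)$. Exchanging one element of a basis multiplies its volume by at most~$\theta$, the largest ratio between the absolute values of two coefficients of a circuit (we set~$\theta = 1$ if there is no circuit). Hence
\[
V(S) \le \binom{|S|}{r} \, \theta^{\min(r, |S|-r)}.
\]
\end{example}

\begin{example}
\label{exm:lattice}
If~$\bA \subset \Z^d$, the \defn{lattice volume}~$\nu(I)$ is the index in~$\Z^d \cap \R I$ of the group generated by~$I$, that is, the greatest common divisor of the maximal minors of~$I$. It divides~$\nu(J)$ when~$I \subseteq J$. For the directed graphs of Example~\ref{exm:digraph}, we have~$\nu = 1$, and~$V(X)$ counts the maximal forests in~$X$.
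\end{example}

\begin{lemma}
\label{lem:doubling}
If~$X \subseteq Y$, then~$V(X) \le V(Y)$. If moreover~$X$ is a face and some circuit in~$Y$ meets both~$X$ and~$Y \ssm X$, then~$2V(X) \le V(Y)$.
\end{lemma}

\begin{proof}
Let~$J \subseteq Y \ssm X$ give a basis of~$\R Y / \R X$. For each basis~$I$ of~$X$, the set~$I \cup J$ is a basis of~$Y$ with~$\nu(I \cup J) \ge \nu(I)$, and distinct pairs~$(I,J)$ give distinct bases. Under the additional assumptions, the vectors of~$Y \ssm X$ are non-zero and dependent in~$\R Y / \R X$, so there are at least two choices for~$J$.
\end{proof}

\subsection{Lifting a linear form}
\label{subsec:lifting}

Let~$X$ be a face of rank~$k \ge 1$. We write~$[\bc_1, \dots, \bc_k]$ for $|\det_X(\bc_1, \dots, \bc_k)|$, and inside brackets a subset of~$S$ stands for the list of its vectors.

\begin{definition}
For~$\bc \in \R X$, let~$\|\bc\|_X$ be the sum of~$[J, \bc]$ over all~$J \subseteq X$ with~$|J| = k-1$. A linear form~$y$ is \defn{$\beta$-bounded} on~$X$ if~$|y(\bc)| \le \beta \|\bc\|_X$ for all~$\bc \in \R X$. By convention, every form is $\beta$-bounded on the empty face.
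\end{definition}

Geometrically, $y$ lies in a dilate of the projection body of the zonotope of~$X$. The key point is that this property passes from a facet to a face with no loss in the constant.

\begin{proposition}
\label{prop:lifting}
Let~$G$ be a facet of~$X$, let~$T = X \ssm G$, and let~$\beta \ge 0$. Let~$y$ be a linear form on~$\R X$ which is $\beta$-bounded on~$G$ and satisfies~$|y(\ba_T)| \le \beta V(X)$. Then
\begin{enumerate}[(i)]
\item $y$ is $\beta$-bounded on~$X$,
\item $y(\ba_U) \ge \beta V(G \cup U) - \big( \beta V(X) - y(\ba_T) \big)$ for all non-empty~$U \subseteq T$.
\end{enumerate}
\end{proposition}

To prove it, let~$\eta$ be the linear form on~$\R X$ that vanishes on~$G$, is positive on~$T$, and satisfies $[\bc_1, \dots, \bc_{k-1}, \bc] = |\eta(\bc)| \, |\det_G(\bc_1, \dots, \bc_{k-1})|$ for all~$\bc_1, \dots, \bc_{k-1} \in \R G$. The monotonicity of~$\nu$ gives~$\eta(\ba_s) \ge 1$ for~$s \in T$. We write~$\eta_U = \eta(\ba_U)$. Below, $I$ always ranges over the subsets of~$G$ of size~$k-2$ (there is none if~$k = 1$). The next lemma applies the triangle inequality to Pl\"ucker relations, a familiar source of inequalities for zonotopes, see for instance~\cite{ADRS}.

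\begin{lemma}
\label{lem:Plucker}
For any non-empty~$U \subseteq T$ and any~$\bc \in \R X$, we have
\[
|\eta(\bc)| \, V(G \cup U) + \sum_{I} \sum_{s \in U} [I, \ba_s, \bc] \; \le \; \eta_U \sum_{J \subseteq G \cup U,\; |J| = k-1} [J, \bc].
\]
\end{lemma}

\begin{proof}
Let~$K$ be a basis of~$G \cup U$, and hence of~$\R X$. Expanding~$\bc$ in~$K$ by Cramer's rule and applying~$\eta$ gives
\[
|\eta(\bc)| \, [K] \le \sum_{s \in K} \eta(\ba_s) \, [K \ssm \{s\}, \bc].
\]
Summing over~$K$, we obtain $|\eta(\bc)| \, V(G \cup U) \le \sum_J (\eta_U - \eta_J) [J, \bc]$. We conclude since~$\eta_J \ge 0$ for all~$J$, and~$\eta_J \ge 1$ for~$J = I \cup \{s\}$ with~$s \in U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
For~$\bc \in \R X$, the vector~$\bc' = \eta_T \, \bc - \eta(\bc) \, \ba_T$ lies in~$\R G$, and
$\eta_T \, |\det_G(I, \bc')| = [I, \bc', \ba_T] = \eta_T \, [I, \bc, \ba_T]$. As~$y$ is $\beta$-bounded on~$G$, we get
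\begin{equation}
\label{eq:lift}
\big| \eta_T \, y(\bc) - \eta(\bc) \, y(\ba_T) \big| \le \beta \sum_I [I, \bc, \ba_T].
\end{equation}
(If~$k = 1$, both sides vanish.) By~\eqref{eq:lift} and Lemma~\ref{lem:Plucker} for~$U = T$,
\[
\eta_T \, |y(\bc)| \le \beta \Big( |\eta(\bc)| \, V(X) + \sum_I \sum_{s \in T} [I, \ba_s, \bc] \Big) \le \beta \, \eta_T \, \|\bc\|_X,
\]
which proves~(i).

For~(ii), let~$\Sigma$ be the sum of~$[I, \ba_s, \ba_{s'}]$ over all~$I$, all~$s \in U$ and all~$s' \in T \ssm U$. We add the inequalities of Lemma~\ref{lem:Plucker} for~$\bc = \ba_{s'}$ with~$s' \in T \ssm U$. The sets~$J \cup \{s'\}$ are distinct and not contained in~$G \cup U$, so that
\[
(\eta_T - \eta_U) \, V(G \cup U) + \Sigma \le \eta_U \big( V(X) - V(G \cup U) \big).
\]
In other words, $\Sigma \le \eta_U V(X) - \eta_T V(G \cup U)$. Since~$[I, \ba_U, \ba_T] = [I, \ba_U, \ba_{T \ssm U}]$, Inequality~\eqref{eq:lift} for~$\bc = \ba_U$ gives~$\eta_T \, y(\ba_U) \ge \eta_U \, y(\ba_T) - \beta \Sigma$. Therefore
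\[
y(\ba_U) \ge \beta V(G \cup U) - \frac{\eta_U}{\eta_T} \big( \beta V(X) - y(\ba_T) \big).
\]
This proves~(ii), as~$\eta_U \le \eta_T$ and the last factor is non-negative.
\end{proof}

We will only use the following consequence.

\begin{corollary}
\label{coro:lifting}
Let~$\Phi = (X_0, \dots, X_k)$ be a flag of~$X$ and let~$G = X_{k-1}$. Assume that $0 \le \phi(X_i) \le \beta V(X_i)$ for all~$i$, and that~$\phi(X) = \beta V(X)$. Then for all non-empty~$U \subseteq X \ssm G$,
\[
y_\Phi^\phi(\ba_U) \ge \beta V(G \cup U) - \phi(G).
\]
\end{corollary}

\begin{proof}
We have~$|y_\Phi^\phi(\ba_{X_i \ssm X_{i-1}})| = |\phi(X_i) - \phi(X_{i-1})| \le \beta V(X_i)$ by Lemma~\ref{lem:doubling}. By induction, Proposition~\ref{prop:lifting}\,(i) shows that~$y_\Phi^\phi$ is $\beta$-bounded on each~$X_i$. Then Proposition~\ref{prop:lifting}\,(ii) applies to~$G \subset X$.
\end{proof}

\part{Polytopal realizations}
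\label{part:realizations}

We fix a volume on~$\bA$ and construct acyclonestohedra in two ways, as Minkowski sums (Section~\ref{sec:Minkowski}) and as sections of nestohedra (Section~\ref{sec:sections}).

\section{Acyclonestohedra as Minkowski sums}
\label{sec:Minkowski}

We start with the summands, which involve no building set.

\begin{definition}
Let~$F$ be a non-empty face. For a face~$X \supseteq F$, let~$X_F$ be the union of~$F$ with all circuits in~$X$ that meet~$F$. We set
\[
\phi_F(X) = \begin{cases} V(X_F) & \text{if } F \subseteq X, \\ 0 & \text{otherwise.} \end{cases}
\]
\end{definition}

Being equal or lying on a common circuit is an equivalence relation on~$X$~\cite[Sect.~4.1]{Oxl}. Hence~$X_F$ is the smallest separator of~$X$ containing~$F$. We will see that~$\phi_F$ is concave, and we write~$\triangle_F = \pQ(\phi_F)$.

\begin{theorem}
\label{thm:Minkowski}
For any oriented building set and any positive coefficients~$(\lambda_F)_{F \in \cF}$, the height function
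\[
z(B) = \sum_{F \in \cF,\; F \subseteq B} \lambda_F \, V(B_F)
\]
is admissible. Its acyclonestohedron is the Minkowski sum~$\Acyc(z) = \sum_{F \in \cF} \lambda_F \triangle_F$.
\end{theorem}

\begin{example}
In the independent case of Example~\ref{exm:independent}, the canonical volume gives~$V = 1$. Then~$\triangle_F$ is the face of the standard simplex indexed by~$F$, and we recover the nestohedra of~\cite{Pos, FS}.
\end{example}

\begin{remark}
For~$\bA \subset \Z^d$, the lattice volume and~$\lambda_F = 1$ give integer heights at most~$|\cF| \, V(S)$. Each face is determined by one of its bases, so~$|\cF| \le (|S|+1)^r$. If the entries of~$\bA$ are bounded by~$L$ in absolute value, then~$V(S) \le (L |S|)^r$. The heights are thus polynomial in~$|S|$ and~$L$ for fixed~$r$.
\end{remark}

\begin{remark}
The matrix~$(\phi_F(B))_{F, B \in \cF}$ is triangular with positive diagonal. Consequently, every polytope whose normal fan coarsens that of the acyclonestohedron is a signed Minkowski combination of the polytopes~$\triangle_F$ for~$F \in \cF$, in a unique way. This extends the simplicial basis for generalized permutahedra~\cite{DK, ABD}. For simple polytopes, other bases are given in~\cite{BC}.
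\end{remark}

The proof of Theorem~\ref{thm:Minkowski} has two steps, concavity and strictness. We state both in a form that we can use again in Section~\ref{sec:trees}.

\begin{proposition}
\label{prop:criterion}
Let~$\phi$ be a non-decreasing function on the faces, with~$\phi(\varnothing) = 0$, such that
\begin{enumerate}[(C1)]
\item $V(X \cup Y) + \phi(X \cap Y) \ge \phi(X) + \phi(Y)$ for all faces~$X$ and~$Y$,
\item each face~$X$ with~$\phi(X) > 0$ has a separator~$X'$ such that~$\phi(X) = V(X')$ and $\phi(Y) = \phi(Y \cap X')$ for all faces~$Y \subseteq X$.
\end{enumerate}
Then~$\phi$ is concave.
\end{proposition}

\begin{proof}
Note that~$0 \le \phi \le V$ by~(C2) and Lemma~\ref{lem:doubling}. We prove by induction on the rank of a face~$X$ that~$y_\Phi^\phi(\ba_Y) \ge \phi(Y)$ for all flags~$\Phi$ of~$X$ and all faces~$Y \subseteq X$. If~$\phi(X) = 0$, both sides vanish. Otherwise, let~$X'$ be given by~(C2).

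Suppose that~$X' \ne X$, and let~$\Phi'$ be the flag of~$X'$ induced by~$\Phi$. The extension of~$y_{\Phi'}^\phi$ by zero on~$\R(X \ssm X')$ takes the value~$\phi(X_i \cap X') = \phi(X_i)$ on~$\ba_{X_i}$, so it equals~$y_\Phi^\phi$. By induction, $y_\Phi^\phi(\ba_Y) = y_{\Phi'}^\phi(\ba_{Y \cap X'}) \ge \phi(Y \cap X') = \phi(Y)$.

Suppose that~$X' = X$, so that~$\phi(X) = V(X)$, and let~$G$ be the facet of~$X$ in~$\Phi$. If~$Y \subseteq G$, the induction hypothesis applies. Otherwise, the induction hypothesis, Corollary~\ref{coro:lifting} with~$\beta = 1$, and~(C1) give
\[
y_\Phi^\phi(\ba_Y) = y_\Phi^\phi(\ba_{Y \cap G}) + y_\Phi^\phi(\ba_{Y \ssm G}) \ge \phi(Y \cap G) + V(G \cup Y) - \phi(G) \ge \phi(Y). \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:strict}
Let~$\Phi = (X_0, \dots, X_r)$ be a flag of~$S$, and let~$B$ be a face contained in~$X_i$ but not in~$X_{i-1}$. If~$\phi$ vanishes on~$B$ and on~$X_0, \dots, X_{i-1}$, and if~$\phi(X_i) > 0$, then~$y_\Phi^\phi(\ba_B) > \phi(B)$.
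\end{lemma}

\begin{proof}
The form~$y_\Phi^\phi$ vanishes on the hyperplane~$\R X_{i-1}$ of~$\R X_i$ and is positive on~$\ba_{X_i}$. All vectors of~$X_i \ssm X_{i-1}$ lie strictly on the same side of this hyperplane. Hence~$y_\Phi^\phi(\ba_B) > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Minkowski}]
We first apply Proposition~\ref{prop:criterion} to~$\phi = \phi_F$. This function is non-decreasing by Lemma~\ref{lem:doubling}, and satisfies~(C2) with~$X' = X_F$. Condition~(C1) holds if $\phi(X) = \phi(X \cap Y)$, since~$\phi(Y) \le V(X \cup Y)$. It holds symmetrically if~$\phi(Y) = \phi(X \cap Y)$. In the remaining case, we have~$F \subseteq X \cap Y$ and~$X_F \ne (X \cap Y)_F$. Thus some circuit in~$X$ meets~$F \subseteq Y$ and is not contained in~$Y$, and Lemma~\ref{lem:doubling} gives~$V(X \cup Y) \ge 2V(Y)$. Symmetrically, $V(X \cup Y) \ge 2V(X)$. Therefore $V(X \cup Y) \ge V(X) + V(Y) \ge \phi(X) + \phi(Y)$, and~$\phi_F$ is concave.

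Now let~$F \in \cF$. If a face~$X$ contains~$F$, then exactly one block~$K \in \kappa(X)$ contains~$F$, and~$X_F = K_F$. Hence the extension of~$z$ to all faces is~$\sum_{F \in \cF} \lambda_F \phi_F$, which is concave.

Finally, let~$\Phi$ be a flag of~$S$ and~$B \in \cF \ssm \cN(\Phi)$. Let~$i$ be minimal such that~$B \subseteq X_i$. By Lemma~\ref{lem:flags}, $B$ is strictly contained in~$K_i \in \cF$, and Lemma~\ref{lem:strict} applies to~$\phi_{K_i}$. As~$\lambda_{K_i} > 0$ and the other summands are concave, we get~$y_\Phi^z(\ba_B) > z(B)$. Lemma~\ref{lem:admissible} concludes the proof.
\end{proof}

\section{Acyclonestohedra as sections}
\label{sec:sections}

We now return to the point of view of~\cite{MPP}. The \defn{evaluation space} of~$\bA$ is the image of the injective map~$(\R S)^* \to \R^S$ given by~$y \mapsto (y(\ba_s))_{s \in S}$. For~$z : \cB \to \R$, we set
\[
\Nest(z) = \Big\{ x \in \R^S \;\Big|\; \sum_{s \in B} x_s \ge z(B) \text{ for } B \in \cB, \text{ with equality for } B \in \kappa(S) \Big\}.
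\]
We call~$\Nest(z)$ a \defn{nestohedron} when~$z$ is admissible for the standard basis of~$\R^S$. It then has the normal fan of~$\sum_{B \in \cB} \triangle_B$, although it need not be a positive sum of simplices. The following growth condition is modeled on the heights of S.~Devadoss for graph associahedra~\cite{Dev}. It does not involve~$\bA$.

\begin{definition}
A function~$\psi : \cB \to \R_{>0}$ is \defn{doubling} if $\psi(B) > 2 \sum_i \psi(B_i)$ whenever the~$B_i$ are pairwise disjoint blocks whose union is a proper subset of the block~$B$.
\end{definition}

\begin{theorem}
\label{thm:section}
Let~$\psi$ be doubling, and let~$z(B) = \psi(B) \, V(B)$ for~$B \in \cB$. Then~$\Nest(z)$ is a nestohedron, and the evaluation space meets exactly its faces indexed by acyclic nested sets. The restriction of~$z$ to~$\cF$ is admissible, and the section is the image of its acyclonestohedron.
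\end{theorem}

\begin{example}
The function~$\psi(B) = 2^{|B|} - 1$ is doubling. With the canonical volume of Example~\ref{exm:canonical}, all heights are at most~$4^{|S|} \theta^{|S|/2}$.
\end{example}

\begin{example}
One can also keep a positive sum of simplices. Let~$f(j) = 2^j j!$ and consider the coefficients~$\lambda_B = f(|B|) \, V(B)$. The nestohedron~$\sum_B \lambda_B \triangle_B$ has heights~$z(B) = \sum_{B' \subseteq B} \lambda_{B'}$. By Lemma~\ref{lem:doubling}, the ratio~$\psi(B) = z(B)/V(B)$ lies between~$f(|B|)$ and~$\sqrt{e} \, f(|B|)$. It is doubling, since $f(i) + f(j) \le f(i+j)$ for~$i,j \ge 1$ and~$2\sqrt{e} \, f(j-1) < f(j)$ for~$j \ge 2$.
\end{example}

The theorem rests on the next lemma, in which~$B$ is no longer required to be a face.

\begin{lemma}
\label{lem:section}
With~$z$ as in Theorem~\ref{thm:section}, we have~$y_\Phi^z(\ba_B) > z(B)$ for all flags~$\Phi$ of~$S$ and all~$B \in \cB \ssm \cN(\Phi)$.
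\end{lemma}

\begin{proof}
Let~$y = y_\Phi^z$. We use induction on the smallest~$i$ such that~$B \subseteq X_i$. Let~$K = K_i$ and $G = K \cap X_{i-1}$, so that~$B \subsetneq K$ by Lemma~\ref{lem:flags}. The faces~$X_j \cap K$ for~$j \le i$ form a flag of~$K$, with facet~$G$. As~$\kappa(X_j \cap K) \subseteq \kappa(X_j)$, we have~$y(\ba_{X_j \cap K}) = z(X_j \cap K)$. Since~$\psi$ is doubling, any face~$Y \subsetneq K$ satisfies
\[
0 \le z(Y) < \tfrac{1}{2} \, \psi(K) \, V(Y).
\]
Thus Corollary~\ref{coro:lifting} applies to this flag of~$K$, with~$\beta = \psi(K)$. Moreover, $y(\ba_s) \ge z(\{s\}) > 0$ for all~$s \in G$, by induction. Therefore
\[
y(\ba_B) \ge y(\ba_{B \ssm G}) \ge \psi(K) \, V(G \cup B) - z(G) > \tfrac{1}{2} \, \psi(K) \, V(G \cup B) > z(B). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
By Lemmas~\ref{lem:admissible} and~\ref{lem:section}, the restriction of~$z$ to~$\cF$ is admissible. As~$V$ is non-decreasing, $z$ is itself doubling. The same two lemmas, applied to the standard basis of~$\R^\cB$'s ground space~$\R^S$ with~$V = 1$, show that~$\Nest(z)$ is a nestohedron.

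The preimage of~$\Nest(z)$ in~$(\R S)^*$ is contained in~$\Acyc(z)$. By Lemma~\ref{lem:section}, it contains all vertices~$y_\Phi^z$ of~$\Acyc(z)$, so the two polytopes coincide. The face of~$\Nest(z)$ indexed by a nested set~$\cN$ meets the section if and only if it contains one of its vertices. By Lemma~\ref{lem:section}, this means that~$\cN \subseteq \cN(\Phi)$ for some flag~$\Phi$, that is, that~$\cN$ is acyclic.
\end{proof}

\part{Poset associahedra}
\label{part:posets}

We now specialize to the directed graphs of Example~\ref{exm:digraph}, with the lattice volume. We give a simpler formula for the heights (Section~\ref{sec:trees}), and show that its order of magnitude cannot be improved (Section~\ref{sec:lower}).

In this part, a linear form is a real function~$x$ on the vertices, up to an additive constant. The \defn{length} of an arc~$u \to v$ is~$x_v - x_u$, and~$\alpha_\tau(x)$ is the total length of the arcs of a pipe~$\tau$. We write~$h(\tau)$ for the height of~$E(\tau)$, with~$h(\tau) = 0$ for singletons, and~$t(\tau) = V(E(\tau))$ for the number of spanning trees of~$\tau$.

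\section{Spanning trees}
\label{sec:trees}

For a directed graph, one summand for each pair of vertices is enough.

\begin{theorem}
\label{thm:poset}
For any connected acyclic directed graph, and any positive coefficients~$\lambda_{uv}$ indexed by its pairs of vertices, the height function $h(\tau) = t(\tau) \sum_{\{u,v\} \subseteq \tau} \lambda_{uv}$ is admissible.

In particular, the poset associahedron of a connected poset~$P$ is realized in~$\R^P$, modulo constants, by the inequalities
\[
\sum_{\substack{u, v \in \tau \\ v \text{ covers } u}} (x_v - x_u) \; \ge \; \binom{|\tau|}{2} \, t(\tau)
\]
for all pipes~$\tau$ of~$P$, with equality for~$\tau = P$.
\end{theorem}

\begin{example}
If the Hasse diagram is a tree, the heights are~$\binom{|\tau|}{2}$. We recover J.-L.~Loday's associahedron~\cite{Lod} for a chain, the permutahedron for a star, and the Loday realizations of operahedra of G.~Laplante-Anfossi~\cite{LA} for rooted trees.
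\end{example}

\begin{example}
For two minimal elements below two maximal elements, the pipes with $2$, $3$ and~$4$ elements have heights~$1$, $3$ and~$24$. If two adjacent arcs have lengths~$\xi$ and~$\zeta$, the other two have lengths~$12 - \xi$ and~$12 - \zeta$. We obtain the octagon cut from the square~$[1,11]^2$ by~$\xi + \zeta \ge 3$ and the three symmetric inequalities.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
For two vertices~$u \ne v$ and a face~$X$, let~$\phi_{uv}(X) = t(\tau)$ if~$u$ and~$v$ lie in the same connected component~$\tau$ of~$X$, and let~$\phi_{uv}(X) = 0$ otherwise. The extension of~$h$ to all faces is~$\sum \lambda_{uv} \phi_{uv}$.

We apply Proposition~\ref{prop:criterion} to~$\phi = \phi_{uv}$. This function is non-decreasing and satisfies~(C2) with~$X' = E(\tau)$. Condition~(C1) is clear if~$\phi(X)$ or~$\phi(Y)$ vanishes. Otherwise, let~$\sigma$ and~$\tau$ be the components of~$X$ and~$Y$ that contain~$u$ and~$v$, and let~$\Gamma = E(\sigma) \cup E(\tau)$. Adding a fixed spanning tree of~$\Gamma/\sigma$ to the spanning trees of~$\sigma$ gives~$t(\sigma)$ spanning trees of~$\Gamma$. In the same way, we get~$t(\tau)$ spanning trees of~$\Gamma$ from those of~$\tau$.

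Consider a tree that belongs to both families. Its arcs outside~$E(\sigma \cap \tau)$ are prescribed. It induces trees on~$\sigma$ and on~$\tau$, and hence on~$\sigma \cap \tau$. In particular, $\sigma \cap \tau$ is connected, so it is the component of~$X \cap Y$ containing~$u$ and~$v$. The two families therefore share at most~$\phi(X \cap Y)$ trees, and
\[
V(X \cup Y) \ge V(\Gamma) \ge t(\sigma) + t(\tau) - \phi(X \cap Y).
\]
This is~(C1), so~$\phi_{uv}$ is concave.

Now let~$\Phi$ be a flag, let~$B = E(\sigma) \in \cF \ssm \cN(\Phi)$, and let~$i$ be minimal with~$B \subseteq X_i$. Then $K_i = E(\tau)$ with~$\sigma \subsetneq \tau$, and~$X_{i-1}$ splits~$\tau$ into two components. Choose~$u \in \tau \ssm \sigma$, and choose~$v$ in the component that does not contain~$u$. Lemma~\ref{lem:strict} applies to~$\phi_{uv}$, and Lemma~\ref{lem:admissible} concludes the proof.
\end{proof}

\section{Lower bounds}
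\label{sec:lower}

The \defn{size} of a connected poset~$P$ is the minimum of~$\max_\tau |h(\tau)|$ over all admissible height functions~$h$ with integer values. By Theorem~\ref{thm:poset}, a poset with $n$ elements has~$\size(P) \le \binom{n}{2} t(P)$. This section shows that the exponent of~$t(P)$ is optimal.

\begin{theorem}
\label{thm:lower}
There are connected posets~$P_k$ with~$\Theta(k 2^k)$ elements such that both~$\log_2 t(P_k)$ and~$\log_2 \size(P_k)$ are~$(1+o(1)) \, k^2 2^k$. In particular, $\size(P_k) = t(P_k)^{1+o(1)}$.
\end{theorem}

\begin{corollary}
The largest size of a connected poset with $n$ elements is~$n^{\Theta(n)}$.
\end{corollary}

\begin{proof}
The upper bound follows from~$t(P) \le n^{n-2}$. For the lower bound, take the largest~$P_k$ with at most~$n$ elements, and add new maximal elements covering one of its minimal elements. This does not decrease the size, as admissible heights restrict to admissible heights on the pipe~$P_k$ (see Section~\ref{subsec:widths}).
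\end{proof}

We first collect some properties of admissible heights (Section~\ref{subsec:widths}) and construct~$P_k$ (Section~\ref{subsec:construction}). The construction uses long zigzags to amplify the variation of the coordinates (Section~\ref{subsec:probes}). These zigzags are shared by many vertices of large degree, each of which then multiplies this variation by almost its degree (Section~\ref{subsec:rounds}).

\subsection{Widths}
\label{subsec:widths}

Let~$h$ be admissible for a directed graph. For a pipe~$\tau$, let~$\pA_\tau$ be the polytope in~$\R^\tau$, modulo constants, defined by~$\alpha_\sigma(x) \ge h(\sigma)$ for all pipes~$\sigma \subseteq \tau$, with equality for~$\sigma = \tau$. For~$f, g \in \tau$, the \defn{width}~$w_\tau(f,g)$ is the difference between the maximum and the minimum of~$x_f - x_g$ on~$\pA_\tau$.

Every chain of faces extends to a flag. Hence Lemma~\ref{lem:admissible} shows that the restriction of~$h$ to~$\tau$ is admissible, and gives the following properties. (By convexity, it suffices to check (W1) and (W3) on vertices.)
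\begin{enumerate}[(W1)]
\item For pipes~$\sigma \subseteq \tau$, any point of~$\pA_\sigma$ extends to a point of~$\pA_\tau$. Thus widths increase with~$\tau$.
\item Disjoint pipes in~$\tau$ whose contraction in~$\tau$ is acyclic are all tight at some point of~$\pA_\tau$.
\item Let~$\tau$ be the disjoint union of two pipes~$\sigma$ and~$\sigma'$, with all arcs between them in the same direction. Then any point of~$\pA_\sigma$ can be \defn{glued} to any point of~$\pA_{\sigma'}$ to form a point of~$\pA_\tau$. For this, we shift one of them so that the arcs between~$\sigma$ and~$\sigma'$ have total length~$h(\tau) - h(\sigma) - h(\sigma')$.
\end{enumerate}

\subsection{The construction}
\label{subsec:construction}

Let~$k \ge 1$ and~$m = 2^k$. We first build a directed graph~$D$ with a root~$p$, from the following pieces. Some of their arcs are distinguished as \defn{tree arcs}.

\begin{definition}
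A \defn{unit} consists of four vertices~$b, u, d^-, d^+$, the tree arcs
\[
p \to b, \qquad b \to u, \qquad d^- \to b, \qquad d^- \to d^+,
\]
and~$m$ parallel arcs~$p \to u$.

Let~$C_1, \dots, C_\ell$ be sets of vertices already built, not containing~$p$. A \defn{probe} with \defn{targets} $C_1, \dots, C_\ell$ consists of vertices~$v_i^-, v_i^+$ for~$0 \le i \le \ell$, the tree arcs of the zigzag
\[
p \leftarrow v_0^- \to v_0^+ \leftarrow v_1^- \to v_1^+ \leftarrow \dots \leftarrow v_\ell^- \to v_\ell^+,
\]
and the arcs~$v_i^- \to c$ for~$1 \le i \le \ell$ and~$c \in C_i$. Its \defn{ends} are~$v_0^+$ and~$v_\ell^+$.
\end{definition}

\begin{definition}
A \defn{round} with \defn{input} vertex~$c$ consists of~$k$ units~$(b_j, u_j, d_j^-, d_j^+)$, followed by~$k+3$ probes~$\pi_0, \dots, \pi_{k+2}$, where
\begin{itemize}
\item the targets of~$\pi_0$ are~$\{c\}, \{d_1^+\}, \dots, \{d_k^+\}$,
\item for~$q \ge 1$, the targets of~$\pi_q$ are sixteen singletons, alternating between the two ends of~$\pi_{q-1}$,
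\item the last probe~$\pi_{k+2}$ has a seventeenth target~$\{b_1, \dots, b_k\}$.
\end{itemize}
We denote by~$o^-$ and~$o^+$ the last two vertices of~$\pi_{k+2}$, and we call~$o^+$ the \defn{output}. We denote by~$\Lambda$ the set of vertices of these probes, and by~$M$ the number of arcs leaving a vertex of~$\Lambda$. Note that~$M = O(k)$.
\end{definition}

To build~$D$, we start with two tree arcs~$p \to c_0$ and~$p \to c_0'$, and we append~$m$ rounds. The first one has input~$c_0$, and each of the others has the output of the previous one as input.

Apart from~$p$ and the vertices~$b$ of the units, every vertex of~$D$ is a source or a sink. The only arc leaving~$b$ goes to the sink~$u$. Hence~$D$ is acyclic, and a connected set of vertices containing~$p$ is a pipe as soon as it contains~$b$ whenever it contains~$u$, in each unit. The tree arcs form a spanning tree. Each of them is the only directed path between its two vertices, which thus form a pipe.

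\begin{definition}
We obtain~$P_k$ from~$D$ as follows. We replace~$p$ by a star~$R$ with arcs~$p_i \to p^+$ for~$1 \le i \le m$, and each vertex~$b$ by an arc~$b^- \to b^+$. The arcs that entered~$p$ or~$b$ now enter~$p^+$ or~$b^+$, and the arc that left~$b$ now leaves~$b^-$. In each unit, the~$m$ arcs~$p \to u$ become $p_1 \to u, \dots, p_m \to u$. All other arcs that left~$p$ now leave~$p_1$.
\end{definition}

The result is a simple directed graph with only sources and sinks, so it is the Hasse diagram of a poset. It has~$n = \Theta(km)$ elements. There are~$km$ elements~$u$ of degree~$m+1$, and~$m$ elements~$o^-$ of degree~$k+2$. The~$m+1$ elements of~$R$ have degree~$O(km)$, and all others have bounded degree. The number of spanning trees is at most the product of the degrees, so
\begin{equation}
\label{eq:trees}
\log_2 t(P_k) \le k^2 m + O(km).
\end{equation}

Let~$\hat h$ be an admissible integer height function for~$P_k$. The pipes~$R$ and~$\{b^-, b^+\}$ are disjoint and their contraction is~$D$. Their arcs thus form a face~$X$, and the faces containing~$X$ correspond to the faces of~$D$. Fix a flag~$\Psi$ of~$X$, and consider only the forms that agree with~$y_\Psi^{\hat h}$ on~$\R X$. For such forms, the total length of a pipe of~$D$ and that of its preimage in~$P_k$ differ by a constant. Subtracting these constants from~$\hat h$ gives a height function~$h$ for~$D$. It is admissible, by Lemma~\ref{lem:admissible} applied to the flags that start with~$\Psi$, and its polytope is a face of that of~$\hat h$.

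From now on we work with~$D$ and~$h$. After a translation, which does not change widths, we assume that all tree arcs have height~$0$. So tree arcs have non-negative length on every~$\pA_\tau$. Moreover,
\begin{equation}
\label{eq:seed}
w_{\{p, c_0, c_0'\}}(p, c_0) = \hat h(R \cup \{c_0, c_0'\}) - \hat h(R \cup \{c_0\}) - \hat h(R \cup \{c_0'\}) + \hat h(R) \ge 1,
\end{equation}
since this number is an integer, and is positive by admissibility.

\subsection{Probes}
\label{subsec:probes}

We call \defn{zigzag} an induced path of~$D$ that starts at~$p$ and consists of tree arcs with alternating directions. Examples are the zigzag of a probe, the path $p \to b \leftarrow d^- \to d^+$ of a unit, the arc~$p \to c_0$, and their initial segments. All these are pipes.

\begin{lemma}
\label{lem:zigzag}
If~$f$ and~$g$ lie on one of these zigzags, contained in a pipe~$\tau$, then $|x_f - x_g| \le w_\tau(f,g)$ for all~$x \in \pA_\tau$.
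\end{lemma}

\begin{proof}
By~(W2) on the zigzag and~(W1), there is a point of~$\pA_\tau$ at which its odd arcs have length~$0$, and one at which its even arcs have length~$0$. These two points are monotone along the zigzag, in opposite directions. Thus~$0$ lies in the range of~$x_f - x_g$ on~$\pA_\tau$.
\end{proof}

Let~$\pi$ be a probe, and let~$\tau \ni p$ be a pipe made of vertices built before~$\pi$. Starting from~$x \in \pA_\tau$, we can glue the pipes~$\{v_i^-, v_i^+\}$ one after the other by~(W3). We call the resulting point of~$\pA_{\tau \cup \pi}$ the \defn{standard extension} of~$x$. It has the same coordinate~$x_i$ at~$v_i^-$ and~$v_i^+$, and
\[
x_p \ge x_0 \ge x_1 \ge \dots \ge x_\ell.
\]
The difference~$x_0 - x_p$ does not depend on~$x$. If~$C_i = \{c\}$ with~$c \in \tau$, then~$x_i - \frac{1}{2}(x_{i-1} + x_c)$ does not depend on~$x$ either.

\begin{lemma}
\label{lem:probe}
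Let~$\omega$ be the smallest of~$w_{\tau \cup \pi}(v_0^+, v_\ell^+)$, $w_{\tau \cup \pi}(p, v_\ell^+)$ and~$w_{\tau \cup \pi}(p, v_\ell^-)$.
\begin{enumerate}[(i)]
\item If~$\{c\}$ is a target and~$c \in \tau$, then~$\omega \ge \frac{1}{4} w_\tau(p,c)$.
\item If the first sixteen targets alternate between~$\{c\}$ and~$\{c'\}$ with~$c, c' \in \tau$, then $\omega \ge 2 w_\tau(c,c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the standard extensions of two points~$x, x' \in \pA_\tau$ with~$x_p = x'_p$. Let~$\Delta = x - x'$ and~$\delta_i = |\Delta_i - \Delta_{i-1}|$. Since~$x_i$ and~$x_i'$ are non-increasing in~$i$, Lemma~\ref{lem:zigzag} gives
\[
\delta_1 + \dots + \delta_\ell \le (x_0 - x_\ell) + (x_0' - x_\ell') \le 2\omega.
\]
We have~$\Delta_0 = 0$. If~$C_i = \{c\}$ with~$c \in \tau$, then~$|\Delta_c - \Delta_i| = \delta_i$ and~$|\Delta_c - \Delta_{i-1}| = 2\delta_i$. Hence $|\Delta_c| \le \delta_1 + \dots + \delta_{i-1} + 2\delta_i \le 4\omega$, which proves~(i). In the situation of~(ii), we have $|\Delta_c - \Delta_{c'}| \le \delta_i + 2\delta_{i+1}$ for~$i = 1, 3, \dots, 15$. Adding these inequalities gives~$8 |\Delta_c - \Delta_{c'}| \le 4\omega$.
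\end{proof}

\subsection{Rounds}
\label{subsec:rounds}

Fix a round with input~$c$. Let~$\tau_0$ be the set of vertices built before it, and let~$\tau_j$ be the union of~$\tau_0$ with the first~$j$ units of the round. For a pipe~$\tau$ with~$\tau_0 \subseteq \tau \subseteq \tau_k$, we set
\[
\Omega(\tau) = \min \big( w_{\tau \cup \Lambda}(p, o^-), \; w_{\tau \cup \Lambda}(p, o^+) \big).
\]
This number increases with~$\tau$, by~(W1).

\begin{lemma}
\label{lem:amplifier}
\begin{enumerate}[(i)]
\item If~$f \in \tau$ is one of~$c, d_1^+, \dots, d_k^+$, then~$\Omega(\tau) \ge m \, w_\tau(p,f)$.
\item If a point of~$\pA_\tau$ is extended in the standard way through~$\pi_0, \dots, \pi_{k+2}$, then $|x_v - x_p| \le 4\Omega(\tau)$ for all~$v \in \Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$\omega_q$ be the number~$\omega$ of Lemma~\ref{lem:probe} for the probe~$\pi_q$ and the pipe~$\tau \cup \pi_0 \cup \dots \cup \pi_{q-1}$. Then~$\omega_0 \ge \frac{1}{4} w_\tau(p,f)$, $\omega_q \ge 2\omega_{q-1}$ and~$\Omega(\tau) \ge \omega_{k+2}$. This gives~(i).

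For~(ii), let~$v \in \pi_q$ and let~$g$ be the last vertex of~$\pi_q$, so that~$0 \le x_p - x_v \le x_p - x_g$. If~$q = k+2$, then~$x_g = x_{o^-} = x_{o^+}$, and~$x_p - x_g \le \Omega(\tau)$ by Lemma~\ref{lem:zigzag}. Otherwise, $\{g\}$ is a target of~$\pi_{q+1}$. Then Lemmas~\ref{lem:zigzag} and~\ref{lem:probe}\,(i) give~$x_p - x_g \le 4\omega_{q+1} \le 4\Omega(\tau)$.
\end{proof}

We can now prove that each unit multiplies~$\Omega$ by almost~$m$. We do this by adding the unit and the probes in the two possible orders.

\begin{lemma}
\label{lem:step}
For~$1 \le j \le k$, we have $\Omega(\tau_j) \ge \dfrac{m}{32M+4} \, \Omega(\tau_{j-1})$.
\end{lemma}

\begin{proof}
Write~$b = b_j$, $u = u_j$, $\tau = \tau_{j-1}$, $\sigma = \tau \cup \{b, u\}$ and~$\Omega = \Omega(\tau_j)$. If we glue the pendant vertices~$d_j^-$ and then~$d_j^+$ to a point of~$\pA_\sigma$, the difference~$x_{d_j^+} - x_b$ is a constant. Thus $w_\sigma(p,b) \le w_{\tau_j}(p, d_j^+) \le \Omega/m$ by Lemma~\ref{lem:amplifier}\,(i). By Lemma~\ref{lem:zigzag}, we have~$0 \le x_b - x_p \le \Omega/m$ on~$\pA_\sigma$.

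We first glue the pipe~$\{b,u\}$, on which~$x_b = x_u$, to a point of~$\pA_\tau$. This gives
\begin{equation}
\label{eq:first}
h(\sigma) - h(\tau) = (m+1)(x_b - x_p) \le 2\Omega.
\end{equation}

Next, let~$\rho$ be~$\tau$ or~$\sigma$. The arcs~$d_i^- \to b_i$ for~$i < j$ are disjoint bridges of~$\rho$. By~(W2), they all have length~$0$ at some point~$x \in \pA_\rho$, so that~$x_p \le x_{b_i} \le x_{d_i^+}$. Lemmas~\ref{lem:zigzag} and~\ref{lem:amplifier}\,(i) then show that~$|x_f - x_p| \le \Omega$ for~$f = c$ and for~$f = b_i$ or~$d_i^+$ with~$i < j$. This also holds for~$f = b$ if~$\rho = \sigma$. We extend~$x$ in the standard way through the probes. By Lemma~\ref{lem:amplifier}\,(ii), each new arc has length at most~$8\Omega$ in absolute value. There are at most~$M$ new arcs, so
\begin{equation}
\label{eq:second}
|h(\rho \cup \Lambda) - h(\rho)| \le 8M\Omega \qquad \text{for } \rho \in \{\tau, \sigma\}.
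\end{equation}

Finally, let~$W = w_{\tau \cup \Lambda}(p, o^-) \ge \Omega(\tau)$, and glue~$b$ to a point of~$\pA_{\tau \cup \Lambda}$. The new arcs are~$p \to b$ and~$o^- \to b$, so~$x_b - x_p$ equals~$\frac{1}{2}(x_{o^-} - x_p)$ plus a constant. It is non-negative for all starting points. If the starting point maximizes~$x_{o^-} - x_p$, we thus have~$x_b - x_p \ge W/2$, while~$x_{o^-} - x_p \le W$ by Lemma~\ref{lem:zigzag}. The two new arcs then have total length~$2(x_b - x_p) - (x_{o^-} - x_p) \ge 0$. We now glue~$u$. As~$x_u \ge x_b$, the arcs entering~$u$ have total length at least~$mW/2$. Therefore
\begin{equation}
\label{eq:third}
h(\sigma \cup \Lambda) - h(\tau \cup \Lambda) \ge \frac{m}{2} \, \Omega(\tau).
\end{equation}
By~\eqref{eq:first} and~\eqref{eq:second}, the left-hand side of~\eqref{eq:third} is at most~$(16M+2)\,\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
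Let~$\gamma = m/(32M+4)$, so that~$\log_2 \gamma = k - O(\log k)$. By Lemmas~\ref{lem:amplifier}\,(i) and~\ref{lem:step}, each round satisfies
\[
w_{\tau_k \cup \Lambda}(p, o^+) \ge \Omega(\tau_k) \ge \gamma^k \, \Omega(\tau_0) \ge \gamma^k \, w_{\tau_0}(p, c).
\]
Starting from~\eqref{eq:seed} and going through the~$m$ rounds, we find two elements of~$P_k$ whose difference of coordinates varies by at least~$\gamma^{km}$ on the polytope of~$\hat h$.

On this polytope, the length of a cover relation~$e$ lies between~$\hat h(e)$ and~$\hat h(P_k) - \sum_{e' \ne e} \hat h(e')$. It thus varies by at most~$n^2 \max |\hat h|$. Since any two elements are joined by a path with less than~$n$ arcs, we get~$\max |\hat h| \ge \gamma^{km}/n^3$. Together with Theorem~\ref{thm:poset} and~\eqref{eq:trees}, this gives
\[
(1 - o(1)) \, k^2 m \le \log_2 \size(P_k) \le \log_2 t(P_k) + 2\log_2 n \le (1 + o(1)) \, k^2 m. \qedhere
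\]
\end{proof}

\begin{remark}
Integrality is only used in~\eqref{eq:seed}. For real heights, the same proof shows that the largest and the smallest positive value of~$\alpha_\tau(x) - \hat h(\tau)$, over all pipes~$\tau$ and vertices~$x$, have ratio at least~$t(P_k)^{1-o(1)}$.
\end{remark}

\end{document}
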